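# EXACT GROUND STATE AND SHORT-RANGE ORDER OF THE THIN ELECTRONIC BILAYER

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state of a symmetric bilayer of classical electrons is determined for all sufficiently small interlayer distances $d$, with no assumption about its structure. Among periodic configurations with an arbitrary unit cell, the unique minimizer is the staggered rectangular lattice. The excess energy of any other configuration bounds its defects and its strain, uniformly in the number of electrons. At strong coupling $\Gamma$, the intralayer and interlayer coordination numbers are shown to pass from $(3,3)$ to $(2,4)$ where $\Gamma(d/a)^2$ is of order one, up to a logarithm. The proof uses the recently constructed sharp Gaussian minorants of the triangular lattice.

## I. Introduction

A symmetric electronic bilayer consists of two planes a distance $d$ apart, each with a neutralizing background of density $n=1/\pi a^2$. Its classical states depend on $d/a$ and on $\Gamma=e^2/akT$. Valtchinov, Kalman and Blagoev [1] inferred from HNC pair correlation functions that, as $d$ grows from zero, the two layers come to occupy alternating rows of a triangular lattice, which then deforms. Lattice sums [2,3] and simulations [4] support this picture. Šamaj and Trizac [3] showed that, within the rectangular family, the deformation starts at $d=0$.

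These studies compare candidate structures or search finite cells numerically. The solution of the related Mueller–Ho problem [5] likewise concerns pairs of shifted lattices. For a *single* layer, the triangular lattice has now been shown to be optimal among all configurations [6], and uniqueness and rigidity have been announced [7]. Those results do not settle the bilayer. No assignment of layers makes both the layers and their union triangular, and at $d=0$ the assignments are exponentially degenerate. The crystal selected at $d>0$ is also strained, so it does not minimize the monolayer energy.

In this paper we prove that alternating rows on a sheared triangular lattice are the exact ground state for $0<d<d_0$, and we derive bounds on the first shell of the pair correlation functions. We know of no earlier proof of this ground state among unrestricted configurations.

## II. Calculation

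### A. The energy

Set $e=1$, and choose lengths so that $\rho=2n=2/\sqrt3$. This is the density of the triangular lattice $\Lambda$ generated by $e_1=(1,0)$ and $e_{2,3}=(-\frac12,\pm\frac{\sqrt3}2)$. Its reciprocal lattice is $\Lambda^*$. Write $\gamma_t(r)=e^{-tr^2}$. We use the following result of Ref. [6] (Secs. 1.2 and 2.2), which realizes the linear programming bound of Cohn and Kumar [8].

**Gaussian minorants.** *For every $t>0$ there is a real radial Schwartz function $f$ with $f\le\gamma_t$ and $\hat f\ge0$, such that $f=\gamma_t$ on $\Lambda\setminus\{0\}$ and $\hat f=0$ on $\Lambda^*\setminus\{0\}$.*

A configuration is a periodic family of points $x$ in the plane, of density $\rho$, with layer labels $\sigma_x=\pm1$. The cell has any shape and contains $N$ electrons. The two layers need not be equally populated. Sums and areas refer to one cell, and $\Sigma[\psi]=\frac12\sum_x\sum_{y\ne x}\psi$, where $y$ runs over the whole plane. The Ewald energy for the potentials $1/r$ and $1/\sqrt{r^2+d^2}$ is

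$$E=\int_0^\infty\!\frac{dt}{\sqrt{\pi t}}\Big\{\Sigma\Big[\Big(1+\tfrac12(1-e^{-td^2})(\sigma_x\sigma_y-1)\Big)\gamma_t\Big]-\frac{N\pi\rho}{4t}(1+e^{-td^2})\Big\}.$$

Below, $c$ and $C$ are positive constants independent of the configuration, $N$ and $d$. A term "const" may depend on $d$.

Let $\chi$ be a smooth decreasing function, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Define $\tilde\gamma_t$ by multiplying $\hat\gamma_t$ by $1-\chi(|k|)$ for $t<t_1$, and by multiplying $\gamma_t$ by $1-\chi(4r)$ for $t>t_2$. For other $t$ put $\tilde\gamma_t=\gamma_t$.

By Poisson summation, the part removed at $t<t_1$ consists of a constant, a term cancelling the background, and nonnegative multiples of the charge and label structure factors at $|k|\le2$. The part removed at $t>t_2$ is pointwise nonnegative. Hence

$$E\ge N\,{\rm const}+\Sigma[U]+d^2\,\Sigma[J_d(\sigma_x\sigma_y-1)],\tag{1}$$

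$$U=\int_0^\infty\frac{dt}{\sqrt{\pi t}}\,\tilde\gamma_t,\qquad J_d=\int_0^\infty\frac{dt}{\sqrt{\pi t}}\,\frac{1-e^{-td^2}}{2d^2}\,\tilde\gamma_t .$$

Both are Schwartz functions, and $J_d=J_0+O(d^2)$ in every Schwartz norm.

In the *staggered rectangular lattice*, one layer occupies the corners and the other the centers of rectangles with sides $\ell_+$ and $\sqrt3/\ell_+$. Neighbors in opposite layers are at planar distance $\ell_-=\frac12(\ell_+^2+3/\ell_+^2)^{1/2}$. For $\ell_+$ near 1, (1) is an equality.

At $d=0$ every Gaussian lattice sum is minimal at $\ell_+=1$ [9], and for large $t$ its second derivative there is positive. The minimum is thus nondegenerate. By (1) it continues to a local minimum with $|\ell_\pm-1|\le Cd^2$. We call this lattice the *reference*. An asterisk denotes a value per electron on the reference, so its energy is $NE_*$.

### B. Defects and local terms

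The geometric bookkeeping follows the strategy of Theil [10]. A *bond* is a pair at planar distance $\ell<r_0=2/\sqrt3$. It is a *close pair* if $\ell<0.99$.

A particle is *regular* if it has exactly six bonds, all with $|\ell-1|\le0.01$, and there is no close pair among it and its partners. Consecutive partners are then bonded, so six triangles surround the particle. A regular particle is *ordered* if exactly two partners lie in its own layer and they are opposite each other. Define:

- $D$: the number of irregular particles, plus the number $N_c$ of close pairs, plus the area farther than 1 from all particles;
- $D_\sigma$: the number of regular particles that are not ordered;
- $S=\sum_{\rm bonds}(\ell-\ell_{\sigma_x\sigma_y})^2$.

Put
$$Z=D+S+d^2D_\sigma,\qquad Z_0=D+S+d^4D_\sigma .$$

Tile the plane by cells of diameter less than $0.99$. Their occupations satisfy $\sum_i(n_i-1)_+^2\le2N_c$. So for any set $Y$ of particles and any $R\ge1$,

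$$\#\{(x,y):x\in Y,\ |x-y|\le R\}\le CR^2(|Y|+N_c).\tag{2}$$

For an integer $R\ge2$, let the *patch* $P_R$ be the set of sites of $\Lambda$ at most $3R$ steps from the origin. Let $\tau_R=cR^{-2}$ with $c$ small. Call $x$ *$R$-regular* if there are regular particles $x_v$, $v\in P_R$, with $x_0=x$ and
$$|x_v-x-Av|\le\tau_R,$$
where $A$ is a linear map that changes no length by more than $0.5\%$. The $x_v$ then include all particles within $2R$ of $x$, and their indexing is unique up to the point group of $\Lambda$. Call $x$ *$R$-striped* if, in addition, all the $x_v$ are ordered. Their labels then form alternating rows.

Exponents in expressions $R^C$ are absolute constants.

**Lemma 1.** *At most $R^CZ_0$ particles fail to be $R$-regular. At most $R^CD_\sigma$ are $R$-regular without being $R$-striped.*

*Proof.* Put $\tau'=cR^{-2}\tau_R$. Suppose all particles within $6R$ of $x$ are regular, with bonds within $\tau'$ of $\ell_{\sigma\sigma'}$. Suppose also that either they are all ordered, or $|\ell_\pm-1|\le\tau'$.

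Each of these particles, together with its partners, is then within $C\tau'$ of a copy of the corresponding figure in the reference, or in $\Lambda$, respectively. The figures of bonded particles share a triangle, which fixes their relative position. Following a path of at most $3R$ bonds accumulates an error $CR^2\tau'\le\tau_R$. So $x$ is $R$-regular.

There are at most $D$ irregular particles and at most $S/\tau'^2$ offending bonds. Disordered particles matter only if $d^4\ge c\tau'^2$. Each obstruction affects at most $CR^2$ regular particles. This proves the first claim, and the same count gives the second. ∎

The bond lengths of an $R$-regular patch lie in a convex set $\Omega_R$. It consists of the assignments within $2\tau_R$ of a translation-invariant one whose three values are within $0.005$ of 1. For any $\ell\in\Omega_R$, we can construct each $x_v$ by laying a fixed chain of $O(R)$ triangles. The resulting points are close to an affine image of $P_R$, and their first three derivatives in $\ell$ are at most $R^C$.

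Any smooth, isometry-invariant function of the patch thus becomes a function $F(\ell,\sigma)$ on $\Omega_R$, which we average over the point group. We call it a *local term* of range $R$, and require it to be even in $\sigma$. Let $\|F\|$ be its $C^3$ norm, and let $[F]$ be its sum over all $R$-regular particles.

For a pair potential put $\|\psi\|=\sup_r(1+r)^p\sum_{j\le3}|\psi^{(j)}(r)|$, where $p$ is a sufficiently large absolute constant. Cut $\psi$ smoothly into shells $R-2\le r\le R$. Lemma 1 and (2) give

$$\Sigma[\psi]=\sum_R[F_R]+O(\|\psi\|Z_0),\qquad\sum_RR^C\|F_R\|\le C\|\psi\|.\tag{3}$$

The same holds with a factor $\sigma_x\sigma_y-1$.

### C. Expansion about the reference

Let $M_\pm=\sum(\ell-\ell_\pm)$, summed over the bonds with $\sigma_x\sigma_y=\pm1$. We write $\simeq$ and $\gtrsim$ for an equality and an inequality that hold after adding $\kappa M_+$, with $\kappa$ independent of the configuration.

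**Lemma 2.** *Let $F$ be a local term of range $R$.*

*(a) If $F$ does not depend on the labels, then $[F]-NF_*\simeq O(R^C\|F\|Z_0)$.*

*(b) If in addition $F\ge0$ and $F(1)=0$, then $[F]-NF_*\gtrsim-C_F\,dZ$.*

*(c) In general, with $x$ running over the $R$-regular particles,*
$$d^2([F]-NF_*)\simeq d^2\sum_x\{F(1,\sigma)-F(1,{\rm rows})\}+O(R^C\|F\|\,dZ).$$

*(d) $\sum_{\rm bonds}(\ell-1)^2-N(\ell_+-1)^2-2N(\ell_--1)^2\simeq S+O(d^2Z)$.*

*In (a) and (c), $|\kappa|\le R^C\|F\|$.*

*Proof.* Put $\bar\ell=(\ell_++2\ell_-)/3$ and $M_0=\sum_{\rm bonds}(\ell-\bar\ell)$. The six reference lengths at an ordered particle average to $\bar\ell$. With (2) this gives

$$M_0-M_+-M_-=O(d^2(D+D_\sigma))=O(Z).\tag{4}$$

(a) Write $F=F(1)+L_0(\ell-1)+F^{(2)}$, with $L_0$ linear and $F^{(2)}$ vanishing to second order at $\ell=1$. Let $\ell^*$ be the reference lengths, and let $L_1$ be the differential of $F^{(2)}$ at $\ell^*$. Its coefficients are at most $R^C\|F\|d^2$. By symmetry, $L_0(\ell^*-\bar\ell)=0$.

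Let $S_x$ be the part of $S$ in the patch of $x$. At an $R$-striped particle,
$$F-F_*=L_0(\ell-\bar\ell)+L_1(\ell-\ell^*)+O(R^C\|F\|S_x).$$
At any other $R$-regular particle,
$$F-F_*=L_0(\ell-\bar\ell)+O(R^C\|F\|(S_x+d^4)).$$

Now sum over $x$. A bond with a $3R$-regular endpoint occurs once in each position of the patch parallel to it. It therefore receives from $L_0$ a fixed total coefficient $\kappa_0$, the same for all three directions. If the endpoint is $3R$-striped, the bond likewise receives from $L_1$ a fixed coefficient $\kappa_\pm$, according to its type.

By Lemma 1 and (2), at most $R^CZ_0$ bonds are exceptional for $L_0$. Over the further bonds that are exceptional for $L_1$, the Schwarz inequality gives $\sum|\ell-\ell_{\sigma\sigma'}|\le R^C\sqrt{D_\sigma S}$. Since $d^2\sqrt{D_\sigma S}\le Z_0$, we obtain

$$[F]-NF_*=\kappa_0M_0+\kappa_+M_++\kappa_-M_-+O(R^C\|F\|Z_0),\tag{5}$$

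with $|\kappa_0|\le R^C\|F\|$ and $|\kappa_\pm|\le R^C\|F\|d^2$.

Apply (5) to one third of the area of the six triangles at $x$, minus $\sqrt3/2$, with $R=2$. Here $F_*=0$ and $\kappa_0=1/\sqrt3$. The cell has area $N\sqrt3/2$. The triangles whose vertices are all 2-regular cover it, apart from an area $O(Z_0)$. Hence $[F]=O(Z_0)$, and (4) and (5) give

$$M_0\simeq O(Z_0),\qquad M_-\simeq O(Z).\tag{6}$$

Inserting (6) in (5) for a general $F$ proves (a).

(b) Now $L_0=0$ and $F_*=O(d^4)$. Particles that are not $R$-striped lose at most $Cd^4$ each. At an $R$-striped particle,
$$F-F_*-L_1(\ell-\ell^*)\ge-Cd\,|\ell-\ell^*|^2.$$
For $|\ell-\ell^*|\le d$ this holds because the Hessian is at least $-Cd$. For larger deviations it follows from $F\ge0$. Sum as before, using $d^2\sqrt{D_\sigma S}\le dZ$.

(c) Expand about $\ell^*$ at the $R$-striped particles and sum as before. At the other $R$-regular particles, replace both $\ell$ and $\ell^*$ by 1. The errors total at most $R^C\|F\|d^2(Z+\sqrt{D_\sigma S})$.

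(d) Expand each square about $\ell_{\sigma\sigma'}$ and use (6). ∎

### D. The part independent of the layers

**Lemma 3.** *For $t_1$ small and $t_2$ large,*
$$\Sigma[U]-NU_*\gtrsim c(D+S)-CdZ.$$

*Proof.* Every inequality in Steps 1 and 2 is an equality on the reference.

*Step 1: steep Gaussians.* Let $\phi=\int_{t_0}^{t_0+1}\gamma_t\,dt/\sqrt{\pi t}$, with $t_0$ large. Split it smoothly as $\phi_1+\phi_2$, with both parts nonnegative, $\phi_1=\phi$ on $[0,1.1]$, and $\phi_1=0$ for $r\ge r_0$.

Center a disk of diameter $r_0$ on each particle. Let $\lambda(r)$ be the overlap area of two disks at distance $r$, so that $\lambda'(r)=-(r_0^2-r^2)^{1/2}$. Let $m(z)$ be the number of disks covering the point $z$. As in Bonferroni's inequality, $\omega=\frac12(m-1)(m-2)\ge0$, and
$$\int\omega=\sum_{\rm bonds}\lambda(\ell)-3N\lambda(1).$$
Put
$$\alpha=\frac{\phi'(1)}{\lambda'(1)},\qquad\beta=\alpha\lambda(1)-\phi(1),\qquad h=\phi_1-\alpha\lambda+\beta .$$
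Then

$$\Sigma[\phi_1]-3N\phi(1)=\alpha\int\omega+\sum_x\Big\{3\beta+\tfrac12\sum_{\text{bonds at }x}(h(\ell)-\beta)\Big\}.\tag{7}$$

As $t_0\to\infty$, we have $\beta/\alpha\to\lambda(1)$ and $\|\phi_2\|/\alpha\to0$. Also $h/\alpha\to\infty$ uniformly on $[0,0.99]$. Since $\lambda(1.1)<0.22\lambda(1)$, we have $h\ge3\beta/4$ on $[1.1,r_0]$.

On $[0.99,1.1]$,
$$h'/|\phi'(1)|=\sqrt{4-3r^2}-\phi'(r)/\phi'(1).$$
The last ratio lies above $re^{-t_0(r^2-1)}$ for $r<1$ and below it for $r>1$. Since $h(1)=0$, it follows that $h\ge c\alpha(r-1)^2$ on $[0,r_0]$, with $c$ independent of $t_0$.

Consider the braces in (7) when there is no close pair among $x$ and its partners. By the law of cosines, two partners cannot subtend an angle of $2\pi/8$ or less. They subtend $2\pi/7$ or less only if both bonds are longer than $1.1$. The braces are therefore at least $\beta/4$ for seven bonds, and at least $\beta/2$ for five or fewer. For six bonds they equal $\frac12\sum h$, which is at least $c\alpha$ unless $x$ is regular.

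By (2), the remaining particles and their bonds number at most $CN_c$. For large $t_0$, their losses are outweighed by the values of $h$ on the close pairs.

On a nearly equilateral triangle $\triangle$ of a patch, only the disks at its vertices contribute to $\omega$, and
$$\int_\triangle\omega=|\triangle|-\frac\pi6+\frac12\sum_{\rm sides}\lambda(\ell).$$
This is smooth and nonnegative, and it vanishes for unit sides. Assign one third of it to each vertex. Since $\omega=1$ at points farther than 1 from all particles, (7) gives

$$\Sigma[\phi_1]-3N\phi(1)\ge c_0\Big\{D+\sum_{\rm bonds}(\ell-1)^2\Big\}+[\Pi_1],\qquad c_0=c\alpha .\tag{8}$$

The local term $\Pi_1$ collects the triangle contributions and $\frac12\sum\{h-c_0(\ell-1)^2\}$. It satisfies the hypotheses of Lemma 2(b).

Let $\delta>0$ be a small absolute constant. Fix $t_0$ so that $\|\phi_2\|\le\delta c_0$. For the rest of this proof, "small" means of norm at most $\delta c_0$.

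*Step 2: the other Gaussians.* The parts of $U$ with $t<t_1$ and $t>t_2$ are small for suitable $t_1,t_2$. Up to a small error, the rest of $U-\phi$ is a Riemann sum, and hence a finite positive combination of Gaussians. Using the minorants, write it as $W+f$. Here $W\ge0$ vanishes on $\Lambda\setminus\{0\}$, and $\hat f\ge0$ vanishes on $\Lambda^*\setminus\{0\}$.

Truncating $W$ at a large radius makes a small error. What remains is bounded below by $[\Pi_2]$, with $\Pi_2$ as in Lemma 2(b).

The zeros of $\hat f$ on the reciprocal shells are at least double. So on a large disk $|k|<3k_0$ we can write $\hat f=B^2\hat f_1$. Here $\hat f_1\ge0$ is smooth, and $B$ is the product of $|k|^2-|G|^2$ over the nonzero shell radii $|G|$ in that disk. Put
$$\hat K=\chi(|k|/k_0)\,B\,(\hat f_1+\delta')^{1/2}.$$
Then $K$ is a radial Schwartz function, and $\hat K=0$ on $\Lambda^*\setminus\{0\}$. Choosing first $k_0$ large and then $\delta'>0$ near zero makes $f-K*K$ small.

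Let $K_R=K\chi(2r/R)$. For large $R$, the difference $K*K-K_R*K_R$ is small, and
$$\Sigma[K_R*K_R]=N\,{\rm const}+\tfrac12\int\Xi^2,\qquad\Xi(z)=\sum_yK_R(z-y)-\rho\int K_R .$$

Let $\Xi_0$ be this field for $\Lambda$, transferred to each triangle by barycentric coordinates. By Poisson summation, $\Xi_0$ decays faster than any power of $R$. Keep only the shares of the triangles that belong to $R$-regular particles, and write
$$\Xi^2=(\Xi-\Xi_0)^2+(2\Xi\Xi_0-\Xi_0^2).$$
The first term gives a local term $\Pi_3$ as in Lemma 2(b). The second gives a local term $F$ with $R^C\|F\|\le\delta c_0$, once $R$ is large.

*Step 3: summation.* Subtract the reference values. By (3) and Lemma 2(a), the small potentials and $F$ together cost at most $C\delta c_0Z_0$. This $C$ is absolute, so we can take $C\delta\le\frac12$. By Lemma 2(b), the terms $\Pi_j$ cost at most $CdZ$. By Lemma 2(d), the braces in (8) give $c_0(D+S)-Cd^2Z$. ∎

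### E. The part dependent on the layers

To leading order in $d$, the labels form a dipolar Ising antiferromagnet, much as in buckled colloidal layers [11]. The selection of stripes in such models is familiar [12]. We need an inequality that can be localized, since the configuration may contain dislocations.

Let $\theta_j=k\cdot e_j$, and put
$$P=1+\sum_j\cos\theta_j,\qquad Q=P^2+\sum_j\sin^2\theta_j,\qquad\Theta_t(k)=\sum_{v\in\Lambda}\gamma_t(v)\cos k\cdot v .$$
The function $Q$ vanishes only at the three midpoints $k_M$ of the zone edges, and these zeros are nondegenerate.

**Lemma 4.** *There are $z_t,c_t\ge0$, with $c_t>0$ for $t\ge1$, such that for all $k$*
$$\Theta_t(k)-\Theta_t(k_M)\ge z_tP(k)+c_tQ(k).$$

*Proof.* Put $u=\cos(k_1/2)$ and $w=\cos(\sqrt3k_2/2)$. Then $P=2u(u+w)$ and $Q\le C(u^2+w^2)$.

By symmetry, assume that $u\ge0$ and that $\cos\theta_1$ is the least of the three cosines. If $w=-b<0$, write $u=\sin\xi$ and $b=\sin\zeta$ with $\xi,\zeta\in[0,\pi/2]$. The assumption then gives $\cos(\zeta-\xi)\le\cos2\xi$, so that

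$$3\xi\le\zeta\le\pi/2,\qquad2u\le b\le1.\tag{9}$$

Splitting $\Lambda$ into two rectangular lattices and using Jacobi's triple product (compare [13]) gives
$$\frac{\Theta_t(k)}{\Theta_t(k_M)}=\tfrac12\{G(u)T(w)+G(-u)T(-w)\}=\sum_{i+j\ {\rm even}}G_iT_ju^iw^j,$$
where
$$G(u)=\prod_{j\ge1}\Big(1+u\,{\rm sech}\tfrac{(2j-1)t}4\Big),\qquad T(w)=\prod_{j\ge1}\Big(1+w\,{\rm sech}\tfrac{3(2j-1)t}4\Big).$$
The Taylor coefficients $G_i$ and $T_j$ are positive.

Each shell sum in $\Theta_t$ is symmetric in the $e^{i\theta_j}$ and even in $k$. It is therefore a polynomial in $P$ and
$$Y=\tfrac14\Big(\sum_j\sin\theta_j\Big)^2=(1-u^2)(u-w)^2.$$
Only $P,Y,P^2,PY,Y^2$ contribute in degrees two and four. Comparing their coefficients gives

$$G_2=G_1T_1+3T_2,\qquad G_3T_1=4T_2+2G_2T_2+G_1T_3-12T_4.\tag{10}$$

Take $z_t=\frac12\Theta_t(k_M)G_1T_1$, and set
$$\mathcal R=\frac{\Theta_t(k)}{\Theta_t(k_M)}-1-G_1T_1u(u+w).$$
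For $w\ge0$, (10) gives $\mathcal R\ge T_2(3u^2+w^2)$. It remains to treat the region (9).

*The case $t\ge1$.* Let $G_o$ and $T_o$ be the odd parts of $G$ and $T$. Dropping positive terms,
$$\mathcal R\ge T_2(3u^2+b^2+G_2u^2b^2)-T_1b\{G_o(u)-G_1u\}-G_o(u)\{T_o(b)-T_1b\}.$$
Since ${\rm sech}\,x\le2e^{-x}$, the coefficients in the product $G$ with $j\ge4$ sum to less than $0.884$. Those in $T$ with $j\ge3$ sum to less than $0.061$. Hence
$$G_{3+j}\le G_3\frac{0.884^j}{j!},\qquad T_{2+j}\le T_2\frac{0.061^j}{j!},\qquad G_1<3.2,\qquad G_2<5.12 .$$
With $u\le\frac12$ and $b\le1$, this gives
$$G_o-G_1u\le1.1G_3u^3,\qquad G_o\le\sinh1.6<2.4,\qquad T_o-T_1b\le0.062T_2b^2.$$
By (10), $G_3T_1\le(4.2+2G_2)T_2$. By (9), $u^3b\le u^2b^2/2\le u^2/2$. Therefore
$$\mathcal R/T_2\ge(3-2.31-0.512)u^2+0.85b^2\ge0.17(u^2+b^2).$$

*The case $t<1$.* Poisson summation gives $G(\sin\xi)=e^{-\xi^2/t}\langle e^{\pi\nu\xi/t}\rangle$. The average is over integers $\nu\equiv1\pmod4$, with weights $e^{-\pi^2\nu^2/4t}$. The same formula holds for $T$ with $3t$ in place of $t$. It follows that
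$$0.9999\le tG_1/\pi\le1,\qquad0.9944\le3tT_1/\pi\le1.$$
Jensen's inequality gives
$$\frac{\Theta_t(k)}{\Theta_t(k_M)}\ge e^{-X},\qquad X=\frac{\xi^2+\zeta^2/3}t-\ln\cosh(G_1\xi-T_1\zeta).$$

Write $\zeta=3\mu$, $\xi=s\mu$ and $\varpi=s(2-s)$, where $0\le s\le1$. The function $\ln\cosh$ is convex, and $\ln\cosh L\ge0.365L^2$ for $|L|\le\pi^2/6$. Hence
$$X\le\frac{\mu^2}t\{3+s^2-3.6(0.994-s)_+^2\}\le\frac{\mu^2}tX_0,\qquad X_0=4.5\varpi-0.49 .$$
From $3\xi/\pi\le u\le b/2$ we also get
$$G_1T_1u(b-u)\ge2.98\,\frac{\mu^2}t\,\varpi\,\frac{\pi\sin\zeta}{2\zeta}.$$

If $X_0\le0$, then $\mathcal R\ge0$ at once. Otherwise, since $1-e^{-x}\le x/(1+x/2)$ for $x\ge0$, it suffices to show
$$\frac{2\zeta}{\pi\sin\zeta}\,X_0\le2.98\,\varpi\Big(1+\frac{\zeta^2X_0}{18}\Big).$$
The left side is convex in $\zeta^2$ and the right side is linear, so only the endpoints need checking. At $\zeta=0$ the inequality follows from $9/\pi<2.98$. At $\zeta=\pi/2$ it follows from $1.83\varpi^2-1.73\varpi+0.49>0$, which holds because the discriminant is negative. Thus $\mathcal R\ge0$. ∎

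**Lemma 5.** *For $t_1$ small,*
$$d^2\big\{\Sigma[J_d(\sigma_x\sigma_y-1)]-N(J_d(\sigma_x\sigma_y-1))_*\big\}\gtrsim c\,d^2D_\sigma-CdZ .$$

*Proof.* Let $j$ be a rapidly decaying coupling on $\Lambda$, invariant under the point group, with symbol $\hat j(k)=\sum_vj(v)\cos k\cdot v$. Put
$$I[j]=\sum_{v\ne0}j(v)\sum_x(\sigma_x\sigma_{x_v}-\bar\sigma_v).$$
Here $x$ runs over the $(\lceil|v|\rceil+1)$-regular particles, and $\bar\sigma_v$ is the average of $\cos k_M\cdot v$ over the three midpoints. Each shell sum vanishes on a striped patch. So, by Lemma 1,

$$|I[j]|\le D_\sigma\sum_{v\ne0}(2|v|)^C|j(v)|.\tag{11}$$

By (3) and Lemma 2(c), the left side of the lemma is $\simeq\frac12d^2I[J_0]+O(dZ)$.

Integrate Lemma 4 against $t^{1/2}dt/2\sqrt\pi$. The integral of $z_t$ converges, as one sees by setting $k=0$ in that lemma. The modification at $t>t_2$ does not affect nonzero lattice vectors. The modification at $t<t_1$ changes the symbol by $O(\sqrt{t_1})$, apart from a constant, and only within distance 2 of $\Lambda^*$. There $Q$ is bounded below, since $|k_M|=2\pi/\sqrt3$. Thus, for small $t_1$,
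$$\hat J_0(k)-\hat J_0(k_M)=zP+c_1Q+\Psi,\qquad z\ge0,\quad c_1>0,\quad\Psi\ge c_1Q .$$

The function $\Psi$ is smooth and nonnegative. Its only zeros are nondegenerate minima at the points $k_M$. By the Morse lemma and a partition of unity, it is a finite sum of squares of smooth functions. Approximate these functions, in a high $C^q$ norm, by trigonometric polynomials vanishing at the $k_M$. Then average the squares over the point group. By (11), the remainder contributes at least $-c_1D_\sigma/2$ to $I$.

Each remaining symbol has finite range. We can therefore regroup its pairs inside patches, with an error $O(Z_0)$ by Lemma 1.

- A square $|\sum_va_ve^{ik\cdot v}|^2$ that vanishes at the $k_M$ gives $\sum_x|\sum_va_v\sigma_{x_v}|^2\ge0$.
- The symbol $P$ gives $\frac12(1+\sigma\sigma'+\sigma'\sigma''+\sigma''\sigma)\ge0$ on each triangle.
- The symbol $Q$ gives, at each particle, the integer
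$$\Big(\sigma_x+\tfrac12\sum_{y\ \text{bonded to}\ x}\sigma_y\Big)^2+\tfrac14\sum_j(\sigma_{x_{e_j}}-\sigma_{x_{-e_j}})^2,$$
which vanishes only if $x$ is ordered.

Hence $I[J_0]\ge c_1D_\sigma/2-CZ_0$. ∎

## III. Results

**Theorem.** *There are $d_0,c>0$ such that, for $0<d<d_0$, every periodic bilayer configuration of total density $2n$ satisfies*

$$E-NE_*\ge c\,(D+S+d^2D_\sigma).\tag{12}$$

*In particular $E\ge NE_*$. Equality holds only for the reference staggered rectangular lattice, up to isometries and exchange of the layers.*

*Proof.* Fix $t_1,t_2$ as in Lemmas 3 and 5. Add the two lemmas and use (1), which is an equality on the reference. For small $d$ the error $CdZ$ is absorbed, leaving
$$E-NE_*\ge\kappa M_++cZ,$$
with $\kappa$ independent of the configuration.

Apply this to the staggered rectangular lattice with side $\ell_++\epsilon$. There $M_+=N\epsilon$, while $E-NE_*=O(N\epsilon^2)$ because the reference is stationary. Both signs of $\epsilon$ are allowed, so $\kappa=0$. This proves (12).

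If $Z=0$, all particles are regular and ordered, and every bond has its reference length. The configuration is then built from the triangles of the reference and coincides with it. ∎

The expansion of Ref. [3], obtained within the rectangular family, is therefore that of the true ground state. In our variables it gives the aspect ratio $\sqrt3/\ell_+^2\approx\sqrt3-2.273\,(d/a)^2$. In this range of $d$, zigzag rows, twinned or twisted structures, unequal layer populations and superlattices of any period all have higher energy.

Because (12) is uniform in $N$, it also controls thermal states. Take any periodic cell that fits the reference, with $N/2$ electrons in each layer. Define the first coordination numbers from the angle-averaged pair correlation functions by
$$q_{1j}=2\pi n\int_0^{r_0}g_{1j}(r)\,r\,dr .$$

**Corollary.** *For $0<d<d_0$ and $\Gamma\ge2$, the canonical averages satisfy $\langle Z\rangle/N\le C\ln\Gamma/\Gamma$, and*

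$$|q_{11}-2|+|q_{12}-4|\le\frac{C\ln\Gamma}{\Gamma(d/a)^2},\tag{13}$$

$$|q_{11}-3|+|q_{12}-3|\le C\Big\{\Gamma(d/a)^2+\frac{\ln\Gamma}\Gamma+\frac1N\Big\}.\tag{14}$$

*Proof.* Use the Gibbs variational principle with the following trial state. Each electron is displaced independently and uniformly in a disk of radius $\Gamma^{-1/2}/4$ about its reference site, and the state is symmetrized within each layer.

The mean displacements vanish, and the second derivatives of the potentials are $O(r^{-3})$. The trial energy thus exceeds $NE_*$ by at most $CN/\Gamma$. Its relative entropy with respect to the ideal gas is at most $CN\ln\Gamma$, while that of the Gibbs state is nonnegative. So $\langle E\rangle-NE_*\le CN\ln\Gamma/\Gamma$, and (12) gives the bound on $\langle Z\rangle$.

An ordered particle has two partners in its own layer and four in the other. With (2), this gives (13), and also $q_{11}+q_{12}=6+O(\ln\Gamma/\Gamma)$.

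For (14), fix the planar positions. The labels interact through
$$\tfrac12\{r^{-1}-(r^2+d^2)^{-1/2}\}\le d^2/4r^3 .$$
Exchanging the labels of two regular particles $x$ and $x'$ changes $E$ by at most $Cd^2(b_x+b_{x'})$, where $b_x=\sum_{y\ne x}|x-y|^{-3}$. Regular particles have no close partners, so their $b_x$ sum to at most $CN$.

The exchange is an involution of the allowed labelings. For a partner $y$ of $x$, other than $x$, $x'$ or their periodic images, it follows that
$$|\langle\sigma_x\sigma_y\rangle-\langle\sigma_{x'}\sigma_y\rangle|\le C\Gamma d^2(b_x+b_{x'}).$$
Average over regular $x'$, whose labels sum to at most $D$ in absolute value. Then sum over regular $x$ and their partners $y$. The excluded terms contribute $O(1)$, and the irregular particles contribute $O(D)$ by (2). Averaging over the positions gives
$$|q_{11}-q_{12}|\le C(\Gamma d^2+\langle D\rangle/N+1/N),$$
which completes the proof of (14). ∎

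The rise of $q_{12}/q_{11}$ from 1, seen in the HNC results of Ref. [1], thus has a rigorous counterpart in the thin bilayer. In a large, strongly coupled system the ratio is near 1 for $\Gamma(d/a)^2\ll1$ and near 2 for $\Gamma(d/a)^2\gg\ln\Gamma$. The gradual onset of the alternating rows is a thermal effect, since in the ground state the row order is complete for every $0<d<d_0$. The corollary concerns short-range order only, and holds whether or not the system is crystalline.

Two limitations remain. The proof relies on the Gaussian minorants of Ref. [6], a computer-assisted preprint whose authors also report a Lean formalization of that statement. We have also not evaluated $d_0$. Whether the rectangular lattice remains optimal up to the square phase, which Ref. [3] places at $d/a\approx0.466$, is not decided here.
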